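# Kouhia–Stenberg Virtual Elements in Two and Three Dimensions on Meshes with Small Faces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the planar Kouhia–Stenberg type virtual element method of Kwak and Park to polyhedral meshes. The three displacement components have their unknowns on faces, edges and vertices, respectively, and no jump penalty is used. In both dimensions we prove a discrete Korn inequality and an inf-sup condition for mixed boundary conditions, on cells that may have arbitrarily many, arbitrarily small faces. We deduce displacement and stress estimates that are uniform in the Lamé constant $\lambda$ and need no regularity of the solution. In the absence of small faces, the discrete stress is a quasi-best approximation up to data oscillation. Counterexamples show that the hypotheses on neighbouring cells and on the boundary cannot be omitted.

## 1. Introduction

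Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a Lipschitz polytope. We study the elasticity system

$$-\operatorname{div}\sigma=f,\quad \sigma=2\mu\varepsilon(u)+\lambda(\operatorname{div}u)I\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma_D,\qquad \sigma n=0\ \text{ on }\Gamma_N, \tag{1.1}$$

where $\varepsilon(u)$ is the symmetric gradient, $\mu>0$ is fixed and $0\le\lambda<\infty$.

At lowest order, conforming elements may lock as $\lambda\to\infty$, and nonconforming elements may violate Korn's inequality. Hansbo and Larson [11] restore the latter by a jump penalty. Kouhia and Stenberg [15] avoid the penalty in the plane by making only one component nonconforming. Hu and Schedensack [12] showed that both direct tetrahedral analogues of this element are unstable. They obtained stability by enlarging one conforming component with quadratics or face bubbles; see also [20]. Jo and Kwak [14] use a stabilizing term instead.

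Kwak and Park [16] carried both planar ideas over to the virtual element method (VEM). For the Kouhia–Stenberg type method, their Theorem 4 states that $|u-u_h|_{1,h}\le Ch\|f\|_0$ uniformly in $\lambda$. It assumes a convex polygon, $\Gamma_N=\emptyset$, and edges comparable to the cell diameter.

Other low-order locking-free polytopal methods use a penalty [2], subdivided cells or edges [13, 19], or face bubbles [7]. Small edges and faces are well understood for the Poisson equation [4]. For planar elasticity they are treated in [1], with constants depending on $\lambda$, and in [17], with richer spaces. Quasi-best stress estimates uniform in $\lambda$ are known on simplicial meshes [5, 6].

In this paper we place the $i$-th displacement component on the mesh entities of dimension $d-i$. For $d=2$ this gives the element of [16]. For $d=3$ it appears to be new. We improve [16, Theorem 4] in four ways.

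- The dimension may be three, the domain nonconvex, and the boundary conditions mixed.
- There is no lower bound on the size of edges or faces, and no upper bound on their number.
- The full stress is controlled, and only $u\in H^1(\Omega)^d$ is needed. Without small faces, the stress error equals the best piecewise constant approximation error, up to a constant factor and data oscillation.
- Under elliptic regularity we prove the $L^2$ rate that was observed numerically in [16].

The closest three-dimensional work is [12]. Its inf-sup proof also tests with faces, edges and vertices in turn, and on tetrahedra our unknowns are those of its first element without the vertex values of the quadratic component. Macroelement arguments, as used in [12, 15, 16], rely on finitely many patch types, which are not available here. We work with limits of rescaled meshes instead. We also adapt Brenner's averaging argument [3], Verfürth's inf-sup argument [18], and the medius analysis of [5, 9].

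Section 2 fixes the setting. Section 3 defines and analyses the method. Section 4 gives the counterexamples, and Section 5 concludes.

## 2. Preliminaries

We write $\|\cdot\|_D$ for the $L^2(D)$ norm and omit $D=\Omega$. The constants in $\lesssim$ and $\approx$ depend only on $\Omega$, $\Gamma_D$, $\mu$, the mesh parameter $\rho$ and the constants in (3.2). They never depend on $\lambda$.

### 2.1. Model problem

The domain is bounded and connected. The closed polygonal sets $\Gamma_D$ and $\Gamma_N$ cover $\partial\Omega$ without overlap, and $|\Gamma_D|>0$. Let $V$ consist of the fields in $H^1(\Omega)^d$ that vanish on $\Gamma_D$. For $f\in L^2(\Omega)^d$, the solution $u\in V$ satisfies

$$(\sigma,\nabla v)=(f,v)\qquad\forall v\in V. \tag{2.1}$$

The linear map from stress to strain has norm at most $1/(2\mu)$. We use the following classical facts.

- Korn's inequality holds in $V$.
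- Every $q\in L^2(\Omega)$, of mean zero if $\Gamma_N=\emptyset$, equals $\operatorname{div}w$ for some $w\in V$ with $\|w\|_{H^1}\lesssim\|q\|$.
- Let $D$ be star-shaped with respect to a ball of radius $\gtrsim\operatorname{diam}D$. Then the scaled Poincaré inequality holds on $D$ with a uniform constant, and so does $\|\nabla w\|_D\lesssim\|\varepsilon(w)\|_D$ when $\int_D\nabla w=0$ (see [8]).
- Any $x,y\in\overline\Omega$ are joined in $\overline\Omega$ by a path of length $\lesssim|x-y|$.
- There is $C_1$ such that, for $x\in\overline\Omega$, $t>0$ and $G\subset\Omega$,
$$\min\{|G\cap B(x,t)|,\ |(\Omega\setminus G)\cap B(x,t)|\}\le C_1t\operatorname{Per}(G;\Omega\cap B(x,C_1t)).$$

### 2.2. Mesh regularity

A mesh $\mathcal P$ consists of closed cells $K$, planar faces $F$, edges and vertices, whose relative interiors partition $\overline\Omega$. For $d=2$, faces are edges. The boundary of each entity is a union of entities, and $\Gamma_D$, $\Gamma_N$ are unions of faces.

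We write $h_S$ for the diameter of an entity and $x_S$ for the centroid of a face, edge or vertex. Let $h_{\mathcal P}|_K=h_K$ and $h=\max h_K$. A bar over a function denotes its cellwise mean.

For each face we fix a cell $K_F\supset F$, with outer normal $n_F$ on $F$ and diameter $H_F$. Piecewise functions are extended by zero outside $\Omega$. The jump $[w]$ is the trace from $K_F$ minus the trace from the other side.

Fix $\rho\in(0,1/2]$. A face is *transverse* if $|n_F\cdot e_1|>1-\rho$. An *anchor* of $F$ is an endpoint if $d=2$. If $d=3$, it is a closed connected subset of $\partial F$ that lies in no strip of width $\rho h_F$ in the plane of $F$.

**Assumption 1.**

1. Each cell is star-shaped with respect to a ball $B(x_K,\rho h_K)$. If $d=3$, each face is star-shaped with respect to the disc of radius $\rho h_F$ about $x_F$.
2. $h_{K'}\ge\rho h_K$ whenever $K\cap K'\ne\emptyset$.
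3. Each face $F\not\subset\Gamma_D$ with $|n_F\cdot e_1|<\rho$ has an anchor at distance at least $\rho h_F$ from $\Gamma_D$.
4. Each transverse face $F\not\subset\Gamma_N$ with $\operatorname{dist}(F,\Gamma_N)<\rho h_F$ has a vertex $z$ with $\operatorname{dist}(z,\Gamma_N)\ge\rho h_F$. If $d=3$, the transverse faces containing $z$ are all triangles (three edges) or all parallelograms (four edges).

We refer to these conditions as (A1)–(A4). The last two restrict only faces near the boundary, and (A4) is void if $\Gamma_N=\emptyset$. On shape-regular simplicial meshes they hold, for suitable $\rho$, if every face not contained in $\Gamma$ has a vertex outside $\Gamma$, for $\Gamma=\Gamma_D$ and $\Gamma=\Gamma_N$. The next two lemmas use only (A1) and (A2).

Put $\omega_K=\{x\in\mathbb R^d:\operatorname{dist}(x,K)<c_0h_K\}$, and call $K,K'$ *neighbours* if $\omega_K\cap\omega_{K'}\neq\emptyset$.

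**Lemma 1.** For a sufficiently small $c_0>0$ the following hold.

(a) $h_{K'}\lesssim h_K+\operatorname{dist}(K,K')$ for all cells. Neighbours have comparable diameters, and each cell has boundedly many neighbours.

(b) Neighbours $K,K'$ are joined by a chain of boundedly many cells in which consecutive cells share faces of total measure $\gtrsim h_K^{d-1}$.

(c) For $t\le h_K$,
$$\|w\|^2_{\partial K\cap B(x,t)}\lesssim t^{-1}\|w\|^2_{K\cap B(x,2t)}+t\|\nabla w\|^2_{K\cap B(x,2t)}.$$
In particular, $|\partial K\cap B(x,t)|\lesssim t^{d-1}$.

(d) If $F$ contains a $(d-1)$-disc with centre $y$ and radius $t$, then $B(y,c_0t)$ meets no other face.

(e) Let $x\in F\subset\Gamma$, where $\Gamma\in\{\Gamma_D,\Gamma_N\}$, and let $t\le\operatorname{diam}\Omega$. Then $B(x,t)$ contains a ball of radius $\gtrsim t$ that meets $\partial\Omega$ in an equatorial disc lying in $\Gamma$ and in the plane of $F$.

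*Proof.* Contracting $K$ towards $x\in K$ shows that $K\cap\overline B(x,t)$ contains a ball of radius $\rho t$ for $t\le h_K$. Hence a ball of radius $t$ meets at most $N=\lceil(2/\rho)^d\rceil$ cells of diameter at least $t$.

(a) Join $K'$ to $K$ by a path of length at most $t=2h_K+C\operatorname{dist}(K,K')$. The cells meeting it contain a chain of distinct touching cells from $K'$ to $K$. One of the first $N+1$ has diameter less than $t$, so $h_{K'}\le\rho^{-N}t$ by (A2). For small $c_0$, the other claims follow by symmetry and by comparing volumes.

(b) Let $h_K\ge h_{K'}$, let $x\in K$ be closest to $K'$, and put $t=3c_0h_K$. For small $c_0$, the cells meeting $B(x,C_1t)$ are bounded in number and have diameter $\approx h_K$. Let $G$ be the union of those that can be reached from $K$ through interfaces of measure at least $\vartheta h_K^{d-1}$. If $K'\not\subset G$, the isoperimetric inequality gives $h_K^d\lesssim\vartheta h_K^d$. This is false for small $\vartheta$.

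(c) We have $(y-x_K)\cdot n\ge\rho h_K$ on $\partial K$. Apply the divergence theorem to $\chi^2w^2(y-x_K)$, where $\chi$ is a cutoff function.

(d) Each adjacent cell $K$ contains the cone over the disc with apex $x_K$, and this cone contains a half-ball about $y$ of radius $\gtrsim t$. On the outer side of a boundary face, use the Lipschitz property of $\Omega$.

(e) This holds because $\Gamma$ is a fixed finite union of polygons in the Lipschitz boundary. ∎

**Lemma 2.** For every piecewise affine field $p$ there is $\tilde p\in V$ such that

$$\|h_{\mathcal P}^{-1}(p-\tilde p)\|^2+\|\nabla_h(p-\tilde p)\|^2+\|\nabla_hp\|^2\lesssim\|\varepsilon_h(p)\|^2+\sum_{F\not\subset\Gamma_N}H_F^{-1}\|[p]\|_F^2 .$$

Here $\nabla_h$ and $\varepsilon_h$ act cellwise.

*Proof.* If $a$ is an affine field and $G\subset\partial K$ has measure $\gtrsim h_K^{d-1}$, then

$$\max_K|a|^2\lesssim h_K^{1-d}\|a\|_G^2+h_K^2|\varepsilon(a)|^2. \tag{2.2}$$

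To see this, we may assume that $a$ is rigid, $h_K=1$ and $\max_K|a|=1$. If $\nabla a$ has operator norm at most $1/2$, then $|a|\ge1/2$ on $K$. Otherwise $\{|a|\le t\}$ lies within distance $4t$ of a line ($d=3$) or a point ($d=2$). By Lemma 1(c), it then meets $\partial K$ in measure $\lesssim t$. A small fixed $t$ gives (2.2).

Write $p_K$ for the polynomial $p|_K$. For neighbours $K,K'$, we bound $p_K-p_{K'}$ by applying (2.2) along the chain of Lemma 1(b). If $\omega_K$ meets $\Gamma_D$, then by Lemma 1(e) a cell within two neighbour steps of $K$ has Dirichlet faces of total measure $\gtrsim h_K^{d-1}$. In that case (2.2) also bounds $p_K$ itself.

Take a partition of unity $\varphi_K$ subordinate to the sets $\omega_K$, with $|\nabla\varphi_K|\lesssim h_K^{-1}$. Let $\tilde p=\sum\varphi_Kp_K$, omitting the cells for which $\omega_K$ meets $\Gamma_D$. The bounds just obtained control the first two terms of the lemma. Korn's inequality for $\tilde p$ controls the third. ∎

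## 3. Kouhia–Stenberg type VEM

### 3.1. The virtual element space

Let $\mathcal S_i$ be the set of entities of dimension $d-i$, and let $\mathcal S_i(F)$ consist of those contained in $F$. The space $V_h$ consists of all families

$$v=(v_{i,S})_{1\le i\le d,\ S\in\mathcal S_i},\qquad v_{i,S}=0\ \text{ for }S\subset\Gamma_D .$$

The number $v_{i,S}$ represents the mean of the $i$-th component over $S$. An affine field $a$ is identified with the family $(a_i(x_S))$.

Define weights by $\alpha_{F,F}=1$ and, for $d=2$, by $\alpha_{F,z}=1/2$ at both endpoints. For $d=3$, edges $E\subset F$ and vertices $z\in F$, put

$$\alpha_{F,E}=\frac{|\operatorname{conv}(E,x_F)|}{|F|}\ge\frac{\rho|E|}{2h_F},\qquad \alpha_{F,z}=\frac12\sum_{z\in E\subset F}\alpha_{F,E}. \tag{3.1}$$

For each $i$, the weights on $\mathcal S_i(F)$ sum to one and $\sum\alpha_{F,S}x_S=x_F$. For edges, this follows by writing $x_F$ as the weighted mean of the centroids of the triangles $\operatorname{conv}(E,x_F)$.

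Define the face value $v_F\in\mathbb R^d$ and the affine field $\Pi_Kv$ by

$$v_{F,i}=\sum_{S\in\mathcal S_i(F)}\alpha_{F,S}v_{i,S},\qquad |K|\nabla\Pi_Kv=\sum_{F\subset K}|F|\,v_F\otimes n_K,\qquad \int_{\partial K}\Pi_Kv=\sum_{F\subset K}|F|v_F,$$

where $n_K$ is the outer normal. Then $\Pi_Ka=a$ for affine $a$. For $d=2$ these are the degrees of freedom and the projection of [16, Section 4]. Only the degrees of freedom enter the method and the proofs, so we do not introduce shape functions.

### 3.2. Discrete problem

Let $|\xi|_K$ be the largest modulus of a degree of freedom of $\xi$ on $K$. We allow any symmetric bilinear forms $s_K$ satisfying

$$h_K^{-1}\sum_{F\subset K}|F|\sum_i\sum_{S\in\mathcal S_i(F)}\alpha_{F,S}\,\xi_{i,S}^2\ \lesssim\ s_K(\xi,\xi)\ \lesssim\ h_K^{d-2}|\xi|_K^2 . \tag{3.2}$$

The left-hand side is always an admissible choice. The form $h_K^{d-2}\sum\xi_{i,S}^2$, used for $d=2$ in [16], is admissible if the number of entities per cell is bounded, however small they are.

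Let $(\Pi v)|_K=\Pi_Kv$. For $v\in V_h$, the operators $\nabla_h$, $\varepsilon_h$ and $\operatorname{div}_h$ act on $\Pi v$. Set

$$\sigma_h(v)=2\mu\varepsilon_h(v)+\lambda(\operatorname{div}_hv)I,\qquad s_h(v,w)=\sum_Ks_K(v-\Pi_Kv,w-\Pi_Kw).$$

The method seeks $u_h\in V_h$ with

$$a_h(u_h,v):=(\sigma_h(u_h),\varepsilon_h(v))+s_h(u_h,v)=(f,\Pi v)\qquad\forall v\in V_h. \tag{3.3}$$

Put $\|v\|_h^2=\|\nabla_hv\|^2+s_h(v,v)$. The definitions and (3.2) give, for affine $a$ and piecewise constant matrices $\tau$,

$$\max_K|\Pi_Kv-a|+h_K|\nabla(\Pi_Kv-a)|\lesssim|v-a|_K,\qquad s_K(v-\Pi_Kv,v-\Pi_Kv)\lesssim h_K^{d-2}|v-a|_K^2, \tag{3.4}$$

$$\sum_K\sum_{F\subset K}h_K^{-1}\|v_F-\Pi_Kv\|_F^2\lesssim\|v\|_h^2, \tag{3.5}$$

$$(\tau,\nabla_hv)=\sum_{F\not\subset\Gamma_D}|F|\,[\tau]n_F\cdot v_F . \tag{3.6}$$

By (3.5) and Lemma 2, $\|\cdot\|_h$ is a norm on $V_h$.

### 3.3. Preliminary results

Given $\kappa\in(0,1)$, call $F$ *large* if $h_F\ge\kappa H_F$, and *small* otherwise. Let $k(F,K)$ be the least number of steps from $K_F$ to $K$ through touching cells. For a piecewise constant $b$, put

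$$M_F(b)=\max_K\theta^{k(F,K)}|b_K| .$$

We have $\sum_{F\subset K}h_F^d\lesssim h_K^d$. Cell diameters and the number of cells grow at most geometrically with $k$. We can therefore fix $\theta>0$ so small that

$$\sum_Fh_F^dM_F(b)^2\lesssim\sum_Kh_K^d|b_K|^2 . \tag{3.7}$$

**Lemma 3 (limit meshes).** Fix $\kappa$ and $\Gamma\in\{\Gamma_D,\Gamma_N\}$. Consider a sequence of meshes with large faces $F_0^n\not\subset\Gamma$. Translate and dilate them so that $F_0^n$ has centroid $0$ and diameter $1$, and let $\Gamma^n$ be the image of $\Gamma$. Let $q^n$ be piecewise constant with $M_{F_0^n}(q^n)$ bounded. Along a subsequence, there are an open set $U$, a function $q$ on $U$, and countably many *limit faces*, including $F_0=\lim F_0^n$, with the following properties.

(a) Each limit face $F$ is the Hausdorff limit of faces $F^n\not\subset\Gamma^n$, and it is star-shaped with respect to a disc about $x_F=\lim x_{F^n}$. The normals, the surface measures and the one-sided values of $q^n$ converge. For $t>0$, a bounded set meets only finitely many limit faces of diameter at least $t$.

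(b) A point $y$ of a limit face lies in $U$ unless $\operatorname{dist}(y,\Gamma^n)\to0$. Each relative interior point is the centre of a ball in $U$ that meets no other limit face, and in whose halves $q$ equals the one-sided limit values.

(c) For large $n$, a compact set $X\subset U$ misses $\Gamma^n$ and meets only cells with bounded $k(F_0^n,K)$. On $X$, we have $q^n\to q$ in $L^1$, and $q$ takes finitely many values.

(d) Suppose that numbers $\beta_F^n$ vanish unless $F$ meets $X$, and that $|\beta^n_F|\le C|F|h_F$. Along a further subsequence, $\sum_F\beta^n_F$ converges to the sum of $\lim\beta^n_{F^n}$ over the limit faces.

*Proof.* For each $k$, the cells with $k(F_0^n,K)\le k$ are bounded in number, lie in a bounded set, and have diameters between two positive constants. Each has boundedly many faces of diameter at least $t$. Label the cells by increasing $k$, and the faces of each cell by decreasing diameter.

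By (A1), the radial functions of cells and faces are equi-Lipschitz. A diagonal argument makes all labelled cells, faces and values of $q^n$ converge, together with the functions $\operatorname{dist}(\cdot,\Gamma^n)$. The limit faces are the limits of those labelled faces, not contained in $\Gamma^n$, whose diameters do not tend to zero. Let $U$ be the union of the sets $\omega_K$ over all limit cells, minus the points with $\operatorname{dist}(y,\Gamma^n)\to0$.

The finiteness in (a) follows from Lemma 1(a) and the count at the start of its proof. Lemma 1(d) gives (b), and Lemma 1(b) gives (c). In (d), the faces of diameter less than $t$ contribute $O(t)$, and the others carry finitely many labels. ∎

Let $Q_h$ be the space of piecewise constants, with mean zero if $\Gamma_N=\emptyset$.

**Theorem 1 (inf-sup condition).** Under (A1)–(A3), every $q\in Q_h$ satisfies

$$\|q\|\lesssim\beta(q):=\sup_{0\neq v\in V_h}\frac{(\operatorname{div}_hv,q)}{\|v\|_h}.$$

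*Proof.* **Step 1: residuals.** Put $J_F=[q]n_F$. By (3.6),

$$(\operatorname{div}_hv,q)=\sum_{i,\,S\not\subset\Gamma_D}R_{i,S}v_{i,S},\qquad R_{i,S}=\sum_{F\supset S}\alpha_{F,S}|F|J_{F,i}.$$

Let $R_K=h_K^{1-d}\sum|R_{i,S}|$, summed over the free degrees of freedom on $K$. Testing with $v_{i,S}=\operatorname{sign}(R_{i,S})\sum_{K\supset S}h_KR_K$ and using (3.4) gives

$$\sum_Kh_K^dR_K^2\lesssim\beta(q)^2. \tag{3.8}$$

**Step 2: large faces.** We claim that for all $\kappa,\delta>0$ there is $C_{\kappa,\delta}$ with

$$|J_F|\le\delta M_F(q)+C_{\kappa,\delta}M_F(R)\qquad\text{for all large }F\not\subset\Gamma_D. \tag{3.9}$$

Otherwise there is a sequence with $|J_{F_0^n}|=1$, $M_{F_0^n}(q^n)\le1/\delta$ and $M_{F_0^n}(R^n)\to0$. All these quantities are invariant under dilation, so Lemma 3 applies with $\Gamma=\Gamma_D$.

Let $\phi\in C_c^1(U)$ and fix $i$. Let $v^n_{i,S}$ be the mean of $\phi$ over $S$, and let the other components vanish. For large $n$ this is an admissible test function, and $\sum_F|F|J_{F,i}v^n_{F,i}\to0$. Moreover,

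$$\int q^n\partial_i\phi=\sum_FJ_{F,i}\int_F\phi,\qquad \Big|\int_F\phi-|F|v^n_{F,i}\Big|\le C_\phi|F|h_F .$$

With $m_F=\lim|F^n|v^n_{F^n,i}$, Lemma 3(d) yields

$$\int_Uq\,\partial_i\phi=\sum_{F}J_{F,i}\Big(\int_F\phi-m_F\Big), \tag{3.10}$$

where the sum is over limit faces.

We prove by induction on $i$ that $J_{F,i}=0$ for all limit faces. By (3.10), this statement implies $\partial_iq=0$ in $U$. For $i=1$ it follows from $R_{1,F}=|F|J_{F,1}$.

Let $i\ge2$, and suppose that $J_{F,i}\ne0$. Then the plane $P$ of $F$ is parallel to $e_1,\dots,e_{i-1}$. By (A3), the faces $F^n$ have anchors that converge, along a subsequence, to a set $\mathcal A\subset\partial F\cap U$. We choose $y\in\mathcal A$ and a relative interior point $y'$ of $F$, both in one ball contained in $U$, such that $y-y'\in\operatorname{span}(e_1,\dots,e_{i-1})$.

- If $i=d$, let $y$ be a limit of vertices in the anchors. Any nearby $y'$ will do.
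- If $d=3$ and $i=2$, let $\tau$ be the coordinate in $P$ orthogonal to $e_1$. Since $\mathcal A$ is connected and lies in no line, $\tau$ is nonconstant on some subarc contained in a ball in $U$. Choose $y$ on this subarc with $\tau(y)$ strictly between the extreme values. A slight contraction of the subarc towards $x_F$ contains a suitable $y'$.

In this ball, $q$ does not depend on $x_1,\dots,x_{i-1}$. Apply Lemma 3(b) at $y'$ and translate. We find a ball $B\subset U$ about $y$ in which $q$ is constant on each side of $P$, with jump vector $J_F$. Hence every limit face $F'$ meeting $B$ either has $J_{F'}=0$, or lies in $P$ and has $J_{F'}=J_F$.

Take $\phi\ge0$ supported in $B$, with $\phi\ge1$ on a small ball $B(y,t)$. Dividing (3.10) by $J_{F,i}$ gives

$$\Big(\int_P\phi-\sum_{F'\subset P}\int_{F'}\phi\Big)+\sum_{F'\subset P}m_{F'}=0 .$$

The bracket is nonnegative because limit faces do not overlap, and every $m_{F'}$ is nonnegative.

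However, $m_F>0$. For $d=2$ this holds because an endpoint has weight $1/2$. For $d=3$, the curve $\partial F^n$ contains an arc of length $t/2$ in $B(y,t)$, starting at a vertex if $i=3$. Thus (3.1) gives $v^n_{F^n,i}\ge\rho t/(8h_{F^n})$. This contradiction completes the induction. It follows that $J_{F_0}=0$, contrary to the normalization, and (3.9) is proved.

**Step 3: small faces.** Take $w\in V$ with $\operatorname{div}w=q$, extended so that $\|w\|_{H^1(\mathbb R^d)}\lesssim\|q\|$. For $S\not\subset\Gamma_D$, let $v_{i,S}$ be the mean of $w_i$ over $B(x_S,\kappa h_{K(S)})$, where $K(S)$ is a chosen cell containing $S$.

Let $x\in\partial K$, $t=\kappa h_K$ and $B^*=B(x,(2+1/\rho)t)$. We take $\kappa$ so small that $B^*\subset\omega_K$. If $S\subset K$ and $|x_S-x|\le2t$, Poincaré's inequality gives

$$\Big|v_{i,S}-|B^*|^{-1}\int_{B^*}w_i\Big|^2\lesssim t^{2-d}\|\nabla w\|_{B^*}^2 .$$

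For $S\subset\Gamma_D$, the same bound follows from Lemma 1(e) and Friedrichs' inequality. By Lemma 1(c), the small faces with $K_F=K$ therefore satisfy

$$\sum_F\|w-v_F\|^2_{F\cap B(x,t)}\lesssim t\|\nabla w\|^2_{B^*}.$$

Cover $\partial K$ by balls $B(x,t)$ whose centres are $t$-separated, and sum over $K$. This gives the first of the bounds

$$\sum_{F\text{ small}}H_F^{-1}\|w-v_F\|_F^2\lesssim\kappa\|q\|^2,\qquad \|v\|_h^2+\sum_{F}H_F^{-1}\|w-v_F\|_F^2\le C_\kappa\|q\|^2 .$$

The second follows from (3.4), Lemma 1(c) and Poincaré's inequality on $\omega_K$. Finally,

$$\|q\|^2=(\operatorname{div}_hv,q)+\sum_{F\not\subset\Gamma_D}J_F\cdot\int_F(w-v_F).$$

For small faces we use $\sum H_F|F||J_F|^2\lesssim\|q\|^2$. For large faces we use (3.7)–(3.9). The result is

$$\|q\|\le(C\kappa^{1/2}+C_\kappa\delta)\|q\|+C_{\kappa,\delta}\beta(q).$$

Choose first $\kappa$ and then $\delta$ small. ∎

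**Theorem 2 (Korn's inequality).** Under (A1), (A2) and (A4), every $v\in V_h$ satisfies

$$\|v\|_h^2\lesssim A^2:=\|\varepsilon_h(v)\|^2+s_h(v,v).$$

*Proof.* **Step 1: reduction to large faces.** On each cell, let $r$ be the rigid motion $\Pi_Kv-\varepsilon(\Pi_Kv)(x-x_K)$. Put $W=\nabla_hr$, with rows $W_j$. It suffices to show that $\|W\|\lesssim A$.

For $F\not\subset\Gamma_N$, let $g_F$ be the tangential gradient of $[r_1]$, and set

$$D_F=\sum_i\sum_{S\in\mathcal S_i(F)}\alpha_{F,S}|[r_i](x_S)|,\qquad D_K^2=h_K^{-d-1}\sum_{F\subset K,\ F\not\subset\Gamma_N}|F|D_F^2 .$$

The degrees of freedom are single-valued and vanish on $\Gamma_D$, so (3.2) gives $\sum h_K^dD_K^2\lesssim A^2$. On $F$ we have

$$|[r_1]-g_F\cdot(x-x_F)|\le D_F,\qquad |[r_j]|\lesssim D_F\quad(j\ge2). \tag{3.11}$$

The second bound is clear for $d=2$. For $d=3$, an affine function $a$ has tangential gradient $|F|^{-1}\sum_E|E|a(x_E)\nu_E$, where $\nu_E$ is the outer conormal. Thus (3.1) gives

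$$\max_F|a|\lesssim\sum_E\alpha_{F,E}|a(x_E)|\le\sum_z\alpha_{F,z}|a(z)|.$$

Lemma 2 now yields $\|W\|^2\lesssim A^2+\sum H_F^{-1}|F|h_F^2|g_F|^2$. The small faces contribute $\lesssim\kappa^2\|W\|^2$. We fix $\kappa$ so that this is absorbed, and obtain

$$\|W\|^2\lesssim A^2+\sum_{F\not\subset\Gamma_N\text{ large}}h_F^d|g_F|^2 . \tag{3.12}$$

**Step 2: a local estimate.** Given $\Lambda>1$, write $F'\succ F$ if $F'\not\subset\Gamma_N$ and

$$h_{F'}\ge\Lambda h_F,\qquad |x_{F'}-x_F|\le3h_{F'},\qquad |(x_{F'}-x_F)\cdot e_1|\le h_F .$$

We claim that for all $\delta>0$ and $\Lambda>1$, every large $F\not\subset\Gamma_N$ satisfies

$$|g_F|\le\delta M_F(W)+C_{\delta,\Lambda}M_F(D)+2\max_{F'\succ F}|g_{F'}|, \tag{3.13}$$

where an empty maximum is zero.

Otherwise there is a sequence with $|g_{F_0^n}|=1$, $M_{F_0^n}(W^n)\le1/\delta$, $M_{F_0^n}(D^n)\to0$, and $|g_{F'}|\le1/2$ for all $F'\succ F_0^n$. Dilate $r^n$ together with the mesh, so that $W^n$ is unchanged. Apply Lemma 3 with $\Gamma=\Gamma_N$ and $q^n=W^n$.

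For divergence-free $\Psi\in C_c^\infty(U)^d$, we have $\int W_j^n\cdot\Psi=\sum_F\int_F[r_j^n]\Psi\cdot n_F$. By (3.11) and Lemma 3(d), the limit satisfies

$$\int W_j\cdot\Psi=0\quad(j\ge2),\qquad \int W_1\cdot\Psi=\sum_F\int_Fg_F\cdot(x-x_F)\,\Psi\cdot n_F . \tag{3.14}$$

Thus $\partial_kW_{jl}=\partial_lW_{jk}$ for $j\ge2$. Since $W$ is skew, $\partial_jW_{jl}=0$ for $j\geq2$. If $d=3$, it follows that $W_{23}$ locally depends only on $x_1$. Hence

$$\partial_3^2W_{21}=\partial_3\partial_1W_{23}=0,\qquad \partial_2^2W_{31}=\partial_2\partial_1W_{32}=0 .$$

As $W$ locally takes finitely many values, $\partial_3W_{21}=\partial_2W_{31}=0$. In both dimensions, therefore, $W$ depends only on $x_1$ in each ball contained in $U$.

Since $W$ jumps across $F_0$, this face lies in $P=\{x_1=0\}$. Orient all limit faces in $P$ by $e_1$, and put $g=g_{F_0}$. This unit vector is the jump of $W_1$ across $F_0$. Let $\Sigma$ be the component of $P\cap U$ containing the relative interior of $F_0$. Every point of $\Sigma$ is the centre of a ball in which $W$ takes, on the two sides of $P$, the same two values as at $F_0$.

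In such a ball, use (3.14) with $\Psi=\partial_k\phi\,e_1-\partial_1\phi\,e_k$ for $k\ge2$. It shows that

$$g\cdot x-\sum_{F\subset P}\mathbf 1_F\;g\cdot(x-x_F)$$

is almost everywhere constant on $\Sigma$. The constant is zero, because $x_{F_0}=0$. Consequently:

> $(\ast)$ Every limit face $F\subset P$ that meets $\Sigma$ has $g_F=g$ and $g\cdot x_F=0$. These faces cover $\Sigma$ up to a null set.

If such a face contains $y$, its diameter is at least $|g\cdot y|$. By the finiteness in Lemma 3(a), every $y\in\overline\Sigma$ with $g\cdot y\neq0$ lies in one of these faces.

If $d=2$, the only face allowed by $(\ast)$ is $F_0$. By (A4) and Lemma 3(b), an endpoint of $F_0$ lies in $U$. So $\Sigma$ extends beyond $F_0$, which is a contradiction.

Let $d=3$, and suppose first that $2\Lambda g\in\Sigma$. This point lies in a face $F$ as in $(\ast)$, with $h_F\ge2\Lambda$, $|x_F|\le2h_F$ and $x_F\cdot e_1=0$. For large $n$ we then have $F^n\succ F_0^n$ and $|g_{F^n}|>1/2$, a contradiction.

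Otherwise the ray $\{tg:t>0\}$ contains a point $y\in\overline\Sigma\setminus\Sigma$. It lies in a face $F_1$ as in $(\ast)$ but not in $U$, so $\operatorname{dist}(y,\Gamma_N^n)\to0$. Thus (A4) applies to $F_1^n$. It provides vertices $z^n$ that converge, along a subsequence, to a point $z\in F_1\cap U\subset\Sigma$. Moreover, $F_1$ is a nondegenerate triangle or parallelogram.

Consider an edge of $F_1^n$ at $z^n$. Its length is bounded below, so the faces containing it are bounded in number and tend to limit faces. The oriented jumps of $W^n$ across them sum to zero. Hence $W$ jumps across a second such limit face $F_2$, which must lie in $P$. By (A4), $F_2$ has the same type as $F_1$, and it lies on the other side of the common edge.

Repeat this around $z$. The angles are bounded below and limit faces do not overlap, so we obtain a closed fan of $m\ge3$ faces. Denote its edge vectors at $z$ by $a_1,\dots,a_m$. The centroids are $z+c(a_j+a_{j+1})$, with $c=1/3$ throughout or $c=1/2$ throughout.

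By $(\ast)$, $g\cdot a_{j+2}=g\cdot a_j$ for all $j$ modulo $m$. Both signs occur among the numbers $g\cdot a_j$, because the fan surrounds $z$. So the signs alternate, and the line $g\cdot(x-z)=0$ enters the interior of each of the $m\ge3$ sectors. This is impossible for two rays from $z$. Thus (3.13) holds.

**Step 3: summation.** By Lemma 1(d), the balls $B(x_F,c_0\rho h_F/2)$ are disjoint. Those with $F'\succ F$ lie in a slab of thickness $4h_{F'}/\Lambda$ inside $B(x_{F'},4h_{F'})$. Therefore

$$\sum_{F:\,F'\succ F}h_F^d\lesssim\Lambda^{-1}h_{F'}^d .$$

Also, $\sum h_{F'}^d|g_{F'}|^2\lesssim\|W\|^2$. Combining these bounds with (3.7), (3.12) and (3.13) gives

$$\|W\|^2\le C(\delta^2+\Lambda^{-1})\|W\|^2+C_{\delta,\Lambda}A^2,$$

where $C$ does not depend on $\delta$ or $\Lambda$. Take $\delta$ small and $\Lambda$ large. ∎

### 3.4. Error analysis

Let $p_K$ be the affine field for which $u-p_K$ and $\nabla(u-p_K)$ have mean zero on $K$, and let $p|_K=p_K$. The Korn, Poincaré and trace inequalities give

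$$h_K^{-2}\|u-p_K\|_K^2+h_K^{-1}\|u-p_K\|_{\partial K}^2+\|\nabla(u-p_K)\|_K^2\lesssim\|\sigma-\bar\sigma\|_K^2 . \tag{3.15}$$

Define $u_I\in V_h$ by $(u_I)_{i,S}=p_{K(S),i}(x_S)$ for $S\not\subset\Gamma_D$. Put

$$\eta^2=\|\sigma-\bar\sigma\|^2+\|h_{\mathcal P}f\|^2+\sum_{F\not\subset\Gamma_D}H_F\|[\bar\sigma]n_F\|_F^2+\sum_Kh_K^{d-2}|u_I-p_K|_K^2,$$

$$\mathcal E(\sigma)^2=\sum_K\mathcal E_K^2,\qquad \mathcal E_K=\min_{\tau\in\mathbb R^{d\times d}}\|\sigma-\tau\|_{\omega_K\cap\Omega}.$$

**Lemma 4.** We have $\eta\lesssim\mathcal E(\sigma)+\|h_{\mathcal P}f\|$. If $h_F\ge\rho h_K$ whenever $F\subset K$, then

$$\eta\lesssim\|\sigma-\bar\sigma\|+\|h_{\mathcal P}(f-\bar f)\|.$$

*Proof.* Let $\tau_K$ attain $\mathcal E_K$. Clearly $\|\sigma-\bar\sigma\|_K\le\mathcal E_K$. If $K'$ touches or equals $K$, then $|K'\cap\omega_K|\gtrsim h_K^d$, and so

$$h_K^{d/2}|\bar\sigma_{K'}-\tau_K|\lesssim\mathcal E_K+\mathcal E_{K'} .$$

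This bounds the interior stress jumps.

For $F\subset K\cap\Gamma_N$, test (2.1) with constant vectors times a bump function supported in a ball of radius $\approx h_K$ in $\omega_K$, as provided by Lemma 1(e). This gives

$$h_K^{d/2}|\tau_Kn_F|\lesssim\mathcal E_K+h_K\|f\|_{\omega_K\cap\Omega},$$

which bounds the Neumann terms.

If $K,K'$ share faces of total measure $\gtrsim h_K^{d-1}$, then (2.2) and (3.15) give

$$h_K^{d-2}\max_K|p_K-p_{K'}|^2\lesssim\mathcal E_K^2+\mathcal E_{K'}^2 .$$

By Lemma 1(b), this extends to all neighbours, with the sum over the chain on the right. It bounds $u_I-p_K$ at the free degrees of freedom.

Now let $S\subset K$ lie in a face $F\subset\Gamma_D$. By Lemma 1(e), some neighbour $K'$ meets $\Gamma_D$, within the plane of $F$, in a set of measure $\gtrsim h_K^{d-1}$. On this set $p_{K'}=p_{K'}-u$. Since $p_{K'}$ is affine on that plane, (3.15) gives $h_K^{d-2}|p_{K'}(x_S)|^2\lesssim\mathcal E_{K'}^2$. This proves the first claim.

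Suppose next that $h_F\ge\rho h_K$ for all $F\subset K$. The cells containing $x_S$ are connected through faces containing $x_S$. If $S\subset\Gamma_D$, a Dirichlet face also contains $x_S$. On each of these faces,

$$\max_F|[p]|^2\lesssim H_F^{1-d}\|[p-u]\|_F^2 .$$

So (3.15) bounds the last term of $\eta^2$ by $\|\sigma-\bar\sigma\|^2$.

Testing (2.1) with bumps in $B(x_K,\rho h_K)$ gives $h_K\|\bar f\|_K\lesssim\|\sigma-\bar\sigma\|_K+h_K\|f-\bar f\|_K$. Testing with bumps in $B(x_F,c_0\rho h_F)$ bounds $H_F^{1/2}\|[\bar\sigma]n_F\|_F$ by the norms of $\sigma-\bar\sigma$ and $h_{\mathcal P}f$ on the adjacent cells. ∎

We can now state the main result.

**Theorem 3.** Let Assumption 1 and (3.2) hold, and let $f\in L^2(\Omega)^d$. Then (3.3) has a unique solution. Put

$$\mathrm{err}=\|\nabla u-\nabla_hu_h\|+\|\sigma-\sigma_h(u_h)\|+s_h(u_h,u_h)^{1/2}.$$

The following estimates hold uniformly for $0\le\lambda<\infty$.

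(a) Without any regularity assumption,
$$\mathrm{err}\lesssim\mathcal E(\sigma)+\|h_{\mathcal P}f\|.$$
If $\sigma\in H^\nu(\Omega)^{d\times d}$ with $0\le\nu\le1$, then $\mathrm{err}\lesssim h^\nu\|\sigma\|_{H^\nu}+h\|f\|$.

(b) If $h_F\ge\rho h_K$ whenever $F\subset K$, then
$$\|\sigma-\bar\sigma\|\le\mathrm{err}\lesssim\|\sigma-\bar\sigma\|+\|h_{\mathcal P}(f-\bar f)\| .$$

(c) If $\|\sigma\|_{H^\nu}\le C_{\rm reg}\|f\|$ for all loads and some $\nu\in(0,1]$, then
$$\mathrm{err}\le Ch^\nu\|f\|,\qquad\|u-\Pi u_h\|\le Ch^{2\nu}\|f\|,$$
where $C$ depends in addition on $C_{\rm reg}$.

*Proof.* Theorem 2 gives coercivity, and hence unique solvability.

Let $\ell(v)=(\bar\sigma,\nabla_hv)-(f,\Pi v)$. For any $\psi\in V$, with face means $\psi_F$, identities (2.1) and (3.6) give

$$\ell(v)=\sum_{F\not\subset\Gamma_D}|F|[\bar\sigma]n_F\cdot(v_F-\psi_F)+(\bar\sigma-\sigma,\nabla\psi-\nabla_hv)+(f,\psi-\Pi v). \tag{3.16}$$

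Choose $\psi=\widetilde{\Pi v}$ from Lemma 2. By (3.5) and the trace inequality,

$$|\ell(v)|\lesssim\eta\|v\|_h . \tag{3.17}$$

By (3.4), $\|\nabla_hu_I-\nabla_hp\|+s_h(u_I,u_I)^{1/2}\lesssim\eta$. Theorem 1 provides $\zeta\in V_h$ with

$$\operatorname{div}_h\zeta=\overline{\operatorname{div}u}-\operatorname{div}_hu_I,\qquad\|\zeta\|_h\lesssim\eta .$$

Put $u_*=u_I+\zeta$. The tensor $\gamma=\varepsilon_h(u_*)-\overline{\varepsilon(u)}$ is trace-free, so $\sigma_h(u_*)=\bar\sigma+2\mu\gamma$. Moreover, $\|\gamma\|+s_h(u_*,u_*)^{1/2}\lesssim\eta$. Hence $e_h=u_h-u_*$ satisfies

$$a_h(e_h,v)=-\ell(v)-2\mu(\gamma,\varepsilon_h(v))-s_h(u_*,v),\qquad |a_h(e_h,v)|\lesssim\eta\|v\|_h .$$

Taking $v=e_h$ and using Theorem 2, we obtain $\|e_h\|_h^2+a_h(e_h,e_h)\lesssim\eta^2$. The same identity then gives $|(\lambda\operatorname{div}_he_h,\operatorname{div}_hv)|\lesssim\eta\|v\|_h$. Since $\operatorname{div}_he_h\in Q_h$, Theorem 1 yields $\lambda\|\operatorname{div}_he_h\|\lesssim\eta$. Together with (3.15), this proves $\mathrm{err}\lesssim\eta$.

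Lemma 4 now gives the first estimate in (a) and the upper bound in (b). The lower bound in (b) holds because $\sigma_h(u_h)$ is piecewise constant.

The sets $\omega_K$ are uniformly star-shaped and have bounded overlap. So $\mathcal E(\sigma)\lesssim\|\sigma\|$, and extension and Poincaré's inequality give $\mathcal E(\sigma)\lesssim h\|\sigma\|_{H^1}$. Interpolation completes (a) and proves the first estimate in (c).

For the $L^2$ estimate, take a second load $f'$ and mark the associated quantities with a prime. By symmetry,

$$(f',u-\Pi u_h)=(\sigma,\varepsilon(u'))-a_h(u_h,u_h').$$

We also have

$$a_h(u_h,u_h')=a_h(e_h,e_h')+(f,\Pi u_*')+(f',\Pi u_*)-a_h(u_*,u_*'),$$

$$a_h(u_*,u_*')=(\bar\sigma,\nabla_hu_*')+(\bar\sigma',\nabla_hu_*)-(\bar\sigma,\overline{\varepsilon(u')})+2\mu(\gamma,\gamma')+s_h(u_*,u_*').$$

The difference $(\sigma,\varepsilon(u'))-(\bar\sigma,\overline{\varepsilon(u')})$ equals $(\sigma-\bar\sigma,\varepsilon(u')-\overline{\varepsilon(u')})$, which is $O(\eta\eta')$. Therefore

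$$(f',u-\Pi u_h)=\ell(u_*')+\ell'(u_*)+O(\eta\eta').$$

By (3.17), $|\ell(\zeta')|\lesssim\eta\eta'$. By (3.16) with $\psi=u'$, together with (3.4) and (3.15), $|\ell(u_I')|\lesssim\eta\eta'$. The term $\ell'(u_*)$ is treated in the same way. Choosing $f'=u-\Pi u_h$ finishes the proof. ∎

**Remark.** In the setting of [16], conditions (A1), (A2), (3.2) and the hypothesis of (b) hold. The regularity in (c) holds with $\nu=1$, as recalled in [16, Section 2.1].

The load used there differs from $(f,\Pi v)$ by $O(\|h_{\mathcal P}f\|\,\|v\|_h)$, which does not affect the bounds for $\mathrm{err}$. On those meshes, the usual norm equivalence gives $|u_h-\Pi u_h|_{1,h}^2\lesssim s_h(u_h,u_h)$ for the virtual function $u_h$.

Thus Theorem 3 contains [16, Theorem 4], with (A3) replacing the requirement that each cell have an interior vertex. Example 1 explains this replacement.

## 4. Examples

Theorems 1–3 do not hold under star-shapedness alone.

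**Example 1: condition (A3).** Let $\Omega$ be a convex polygon, let $\Gamma_N=\emptyset$, and let all edges be comparable to their cells. Interior vertices are then at distance $\gtrsim h_K$ from $\partial\Omega$. So (A3) says that no nearly horizontal interior edge has both endpoints on the boundary.

Suppose that an interior edge $F$ has both endpoints on $\partial\Omega$. Let $q$ be the indicator function of one side of $F$, minus its mean. Then

$$\|q\|\gtrsim h_F,\qquad |(\operatorname{div}_hv,q)|=h_F|n_F\cdot e_1|\,|v_{1,F}| .$$

The proof of Lemma 2 and (3.5) give $|v_{1,F}|\lesssim\|v\|_h$. The inf-sup constant is therefore $\lesssim|n_F\cdot e_1|$. In this setting, (A3) is necessary as well as sufficient for a uniform inf-sup condition.

An interior vertex in each cell does not exclude such edges. Cut off the top corner of the square $|x_1|+|x_2|<1$ by a horizontal edge, and split the corner triangle at its centroid. Thus Corollary 1 in the arXiv version of [16] needs a condition of the form (A3). We make no claim about the displacement error on such meshes.

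**Example 2: condition (A4).** Take the cells $[-1,0]\times[0,1]^2$ and $[0,1]^3$, with $\Gamma_D=\{x_1=-1\}$. Divide their common side into two faces by a slightly bent line with one interior vertex. Only the last sentence of (A4) is violated.

An infinitesimal rotation about the line through the two centroids has all degrees of freedom zero on the common side. Assign it to the second cell and assign zero to the first. This gives a nonzero $v\in V_h$ with $a_h(v,v)=0$.

**Example 3: condition (A2).** Let $\Omega=(0,1)\times(-1,1)$, $\Gamma_N=\emptyset$ and $\lambda=0$. Use one row of squares of side $t$ in $0\le x_2\le t$, and one large cell on each side of it. Let $s_K$ be the left-hand form in (3.2). Only (A2) degenerates as $t\to0$.

Put $L=t^{3/4}$ and $\varphi(x_1)=\varphi_0((x_1-\tfrac12)/L)$, where $\varphi_0\neq0$ is a fixed smooth bump. On the row, let the degrees of freedom of $v$ be the values at $x_S$ of

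$$(-x_2\varphi'(x_1),\ \varphi(x_1)).$$

There this field has second derivatives $O(L^{-2})$ and strain $O(tL^{-2})$. By (3.4), the squares contribute $O(t^3L^{-3})=O(L)$ to $a_h(v,v)$. The large cells also contribute $O(L)$, since their degrees of freedom are bounded and supported on a length $O(L)$. However,

$$\|\nabla_hv\|^2\gtrsim t/L=L^{1/3},$$

so the conclusion of Theorem 2 fails.

The error estimate fails as well. Let $f=\varphi e_2$ on the row and $f=0$ elsewhere. Then $(f,\Pi v)\approx tL$, whence $a_h(u_h,u_h)^{1/2}\gtrsim tL^{1/2}$. The trace embedding of $H^1(\Omega)$ into $L^4$ on horizontal lines gives

$$\mathcal E(\sigma)\lesssim\|\sigma\|\lesssim\|f\|_{H^{-1}}\lesssim tL^{3/4}.$$

Also, $\|h_{\mathcal P}f\|\lesssim t^{3/2}L^{1/2}$. Both quantities are $o(tL^{1/2})$, so the first estimate in Theorem 3(a) cannot hold.

## 5. Conclusions

Placing the displacement components on entities of successive dimensions gives a penalty-free Kouhia–Stenberg type method on polygonal and polyhedral meshes. It is stable for mixed boundary conditions and in the presence of small faces. Its displacement and stress errors are bounded uniformly in $\lambda$ under minimal regularity.

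Some limitations remain. The stability constants come from compactness and are not explicit. In three dimensions, faces may be small but must satisfy (A1), so slivers are not covered. Example 3 shows that (A2) is needed for the class of stabilizations (3.2), but it leaves open whether another stabilization can dispense with it.
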